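\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[A short proof on commutators in finite $p$-groups]{A short proof of the commutator theorem for finite $p$-groups with $2$-generator derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De las Heras and Fern\'andez-Alcober showed that if the derived subgroup of a finite $p$-group $G$ has two generators, then it consists of the commutators $[x,g]$ for one fixed $x\in G$.
We give a short, self-contained proof for all primes.
It reduces the theorem to a calculation in an abelian group of order at most $p^4$.
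\end{abstract}

\maketitle

\section{Introduction}

A product of commutators in a group $G$ is in general not a commutator, and it is an old problem to find conditions under which $G'$ contains nothing but commutators.
For finite $p$-groups, a natural condition is a bound on the number of generators of $G'$.
Rodney \cite{rod} settled the case where $G'$ is cyclic, and Guralnick \cite{gur} the case where $G'$ is abelian with two generators.
De las Heras and Fern\'andez-Alcober \cite{HF} removed the commutativity hypothesis, and obtained the following stronger conclusion.

\begin{thmA}
Let $G$ be a finite $p$-group whose derived subgroup is generated by at most two elements.
Then there is $x\in G$ such that every element of $G'$ has the form $[x,g]$ with $g\in G$.
\end{thmA}

Equivalently, the conjugacy class of $x$ is the whole coset $xG'$, so that $x$ is anticentral in the sense of Ladisch \cite{lad}.
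The methods of \cite{HF} were later applied to $3$-generator derived subgroups for $p\ge 5$ in \cite{her}, and to lower central words in \cite{HM}.
The latter paper recovers Theorem A for odd primes, but for $p=2$ it only treats cyclic verbal subgroups.

The proof in \cite{HF} draws on Blackburn's description of $2$-generator derived subgroups \cite{black}, the theory of powerful $p$-groups, the Hall--Petresco identity and the structure of groups of breadth one.
Its hardest part is the prime $2$, which is divided into several subcases and needs a detailed study of how two families of subgroups of $G$ meet.

The purpose of this note is to give a simpler proof, which requires none of these tools.
We keep from \cite{HF} the plan of covering $G'$ with commutators layer by layer, moving down by means of $p$th powers, and also the case distinction given by the subgroup $C=C_G(G'/(G')^p)$, which goes back to \cite{gur}.
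There are two changes.
First, we take powers only of elements that centralise $G'/(G')^{p^2}$.
For these no collection formula is needed, and one lemma reduces the problem, for all primes, to the case where $G'$ is abelian of order at most $p^4$.
Second, for $p=2$ we play a few candidates for $x$ against each other by means of the identity
\[
2[x,y]=[x,y^2]+[y,[x,y]],
\]
written additively in $G'$.
Two candidates suffice if $C\ne G$, and four suffice if $C=G$.

\vspace{8pt}

For completeness we also deduce the pro-$p$ version of the theorem, by the compactness argument of \cite{HF}.

\begin{thmB}
Let $G$ be a pro-$p$ group in which the closure of $G'$ is topologically generated by at most two elements.
Then $G'$ is closed, and there is $x\in G$ such that every element of $G'$ has the form $[x,g]$ with $g\in G$.
\end{thmB}

\vspace{8pt}

\textit{Notation.\/}
We put $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$.
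For a subgroup $H$, we write $K_x(H)$ for the set $\{[x,h]\mid h\in H\}$, $H^n$ for the subgroup generated by the $n$th powers, and $d(H)$ for the least size of a generating set.
We use two standard consequences of the Hall--Witt identity.
The three subgroup lemma says that $[X,Y,Z]\le [Y,Z,X][Z,X,Y]$ for normal subgroups $X,Y,Z$.
The Jacobi identity says that $[x,y,z][y,z,x][z,x,y]=1$ in a metabelian group.

\section{Proof of the main results}

Our first lemma is a consequence of Blackburn's theorem \cite[Theorem 1]{black}, but it is easily proved directly.
The opening reduction is also used in \cite{HM} for other verbal subgroups.

\begin{lemma}
\label{lemma abelian}
Let $G$ be a finite $p$-group and $P=G'$.
If $d(P)\le 2$, then $P'\le P^{p^2}$.
\end{lemma}

\begin{proof}
Suppose not.
After factoring out a normal subgroup of $G$ that contains $P^{p^2}$ and has index $p$ in $P'P^{p^2}$, we have $P^{p^2}=1$ and $|P'|=p$.
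Then $P'\le Z(G)$, and $F=\Phi(P)=P^pP'$ is central in $P$ and has exponent $p$.
As $P$ is not abelian, $|P:F|=p^2$ and $F=Z(P)$.
Put $C=C_G(P/F)$ and $T=[P,G]$.
Since $|P:F|=p^2$, we have $[T,G]\le F$ and $|G:C|\le p$, and the latter gives $P=[G,C]$.

If $u\in P$ and $g\in G$ satisfy $[u,g]\in F$, then $(u^p)^g=(u[u,g])^p=u^p$.
Therefore $[F,C]=1$ and $T^p\le Z(G)$.
Computing in the abelian group $P/P'$, we also get $[F,G]\le T^pP'\le Z(G)$.
The three subgroup lemma now gives
\begin{align*}
[T,C]&=[P,G,C]\le [G,C,P][C,P,G]\le P'[F,G]\le Z(G),\\
[P,T]&=[G,C,T]\le [C,T,G][T,G,C]\le [Z(G),G][F,C]=1.
\end{align*}
Thus $T\le Z(P)=F$, which means that $C=G$.
But then $P'=[G,G,P]\le [P,G,G]\le [F,C]=1$, a contradiction.
\end{proof}

Next we show that only the top two layers of $G'$ matter.
The first part of the proof adapts the usual treatment of the lower $p$-series in \cite[Chapter 2]{DDMS}, and the last paragraph is the argument of \cite[Lemma 2.3]{HF}.

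\begin{lemma}
\label{lemma lifting}
Let $G$ be a finite $p$-group and $P=G'$.
Assume that $P'\le P^{p^2}$, and put $E=C_G(P/P^{p^2})$.
Let $x\in G$ be such that:
\begin{enumerate}
\item[(a)] $K_x(G)$ meets every coset of $P^p$ in $P$.
\item[(b)] $K_x(E)$ meets every coset of $P^{p^2}$ in $P^p$.
\end{enumerate}
Then $K_x(G)=P$.
\end{lemma}

\begin{proof}
Define $P_0=P$ and $P_{i+1}=P_i^p[P_i,E]$.
These are normal subgroups of $G$ which descend to $1$.
Since $P\le E$ and $[P,E]\le P^{p^2}$, we have $P_1=P^p$ and $P_2=P^{p^2}$.
We claim that
\begin{equation}
\label{eqn two steps}
[P_i,E]\le P_{i+2}\qquad\text{for all } i\ge 0.
\end{equation}
This holds for $i=0$.
If it holds for $i$, then $P_{i+1}=P_i^pP_{i+2}$.
Modulo $P_{i+3}$, the subgroup $P_{i+2}$ is central in $E$ and has exponent at most $p$, so $(u^p)^e=(u[u,e])^p\equiv u^p$ for all $u\in P_i$ and $e\in E$.
Hence $[P_{i+1},E]\le P_{i+3}$, proving the claim.

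Suppose that $K_x(E)$ meets every coset of $P_{i+1}$ in $P_i$, and let $w\in P_{i+1}$.
By (\ref{eqn two steps}), the group $P_i/P_{i+2}$ is abelian and $w\equiv u^p\pmod{P_{i+2}}$ for some $u\in P_i$.
Only the coset $uP_{i+1}$ matters here, so we can take $u=[x,e]$ with $e\in E$.
By (\ref{eqn two steps}) again,
\[
[x,e^p]=u\,u^e\cdots u^{e^{p-1}}\equiv u^p\equiv w \pmod{P_{i+2}}.
\]
So $K_x(E)$ meets every coset of $P_{i+2}$ in $P_{i+1}$.
Starting from (b), and using (a) for $i=0$, we see that $K_x(G)$ meets every coset of $P_{i+1}$ in $P_i$ for all $i\ge 0$.

Finally, let $u\in P$.
We show by induction that $xu$ is conjugate to $x$ modulo every $P_i$, the case $i=0$ being trivial.
If $xu=(xv)^g$ with $v\in P_i$, choose $h$ with $[x,h]\equiv v\pmod{P_{i+1}}$; then $xu\equiv x^{hg}\pmod{P_{i+1}}$.
Hence $xu$ is conjugate to $x$, that is, $u\in K_x(G)$.
\end{proof}

Conditions (a) and (b) can be checked modulo $P^{p^2}$.
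So from now until the proof of Theorem A we assume that \emph{$G$ is a finite $p$-group whose derived subgroup $A$ is abelian, with $d(A)=2$ and exponent at most $p^2$}.
We write $A$ additively.

\begin{definition}
Put $C=C_G(A/pA)$ and $E=C_G(A)$, and for $x\in G$ put $L(x)=K_x(E)\cap pA$.
\end{definition}

Note that $A\le E\le C$ and $|G:C|\le p$.
We are looking for an element $x$ such that
\[
\text{(a)}\quad K_x(G)+pA=A,
\qquad\qquad
\text{(b)}\quad L(x)=pA.
\]

Since $[x,gh]=[x,h]+[x,g]^h$, the map $g\mapsto [x,g]$ induces homomorphisms $C\to A/pA$ and $E\to A$.
Also $[x,e]^g=[x[x,g],e^g]=[x,e^g]$ for $e\in E$ and $g\in G$.
Thus $L(x)$ is a normal subgroup of $G$.

Let $y\in C$ and $u\in A$.
As $p[u,y]=0$, the element $y$ centralises $pA$, and so $u^{y^j}=u+j[u,y]$ for all $j\ge 0$.
Taking $j=p$, and then summing over $0\le j<p$ with $u=[x,y]$, we obtain
\begin{equation}
\label{eqn power}
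y^p\in E
\quad\text{and}\quad
[x,y^p]=p[x,y]+\binom{p}{2}[x,y,y]
\qquad (x\in G,\ y\in C).
\end{equation}

The next lemma deals with condition (a).
The subgroups $D(T)$ in its proof come from \cite{HF}, and the count of their elements appears in \cite{her}.

\begin{lemma}
\label{lemma top}
There is $a\in G$ such that $K_a(C)+pA=A$.
If $C\ne G$, then any $a\notin C$ has this property, and for $T/pA=C_{A/pA}(G)$ the following hold:
\begin{enumerate}
\item[(i)] $A=\langle v,[a,v]\rangle$ for every $v\in A\smallsetminus T$.
\item[(ii)] $[a,z]\notin T$ for some $z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C=G$.
Each of the $p+1$ maximal subgroups $T$ of $A$ is normal in $G$, and $G/T$ is not abelian, so its centre $D(T)/T$ has index at least $p^2$.
As $p+1<p^2$, some $a\in G$ lies in no $D(T)$.
Then the subgroup $K_a(G)+pA$ lies in no $T$, and so equals $A$.

Suppose now that $G=\langle a\rangle C$ with $a\notin C$.
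Then $T/pA=C_{A/pA}(a)$ has order $p$.
For $v\in A\smallsetminus T$ we have $[a,v]\in T\smallsetminus pA$, which gives (i).
By the Jacobi identity, $[y,z,g]\in pA$ for all $y,z\in C$ and $g\in G$, so $C'\le T$.
Since $G/T$ is not abelian, (ii) follows.
The subgroup $K_a(C)+pA$ contains $[a,z]$ and $[a,[a,z]]$, so it equals $A$ by (i).
\end{proof}

For odd primes nothing more is needed.

\begin{proposition}
\label{proposition odd}
If $p$ is odd, then some $x\in G$ satisfies \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
Take $x=a$ as in Lemma \ref{lemma top}.
Then (a) holds, and every element of $pA$ has the form $p[a,y]$ with $y\in C$.
Since $p$ divides $\binom{p}{2}$ and $[a,y,y]\in pA$, formula (\ref{eqn power}) gives $p[a,y]=[a,y^p]\in L(a)$.
\end{proof}

When $p=2$ the last term of (\ref{eqn power}) may survive, but it is itself a commutator of $y$ with an element of $E$.
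Indeed, $K_y(A)\subseteq L(y)$ for $y\in C$, and (\ref{eqn power}) becomes
\begin{equation}
\label{eqn key}
2[x,y]=
\underbrace{[x,y^2]}_{\in L(x)}
+
\underbrace{[y,[x,y]]}_{\in L(y)}
\qquad (x\in G,\ y\in C).
\end{equation}
This identity handles both remaining cases.
The second of them corresponds to \cite[Proposition 2.13]{HF}.

\begin{proposition}
\label{proposition even}
If $p=2$, then some $x\in G$ satisfies \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
All congruences in this proof are modulo $2A$.

\vspace{5pt}

\noindent
\textit{Case 1: $C\ne G$.}

\vspace{5pt}

Take $a$, $z$ and $T$ as in Lemma \ref{lemma top}, and put $c=[a,z]$.
We know that $a$ satisfies (a).
So does $z$, because for $j=0,1,2,3$ the commutator $[z,a^j]$ is congruent to $0$, $c$, $[a,c]$ and $c+[a,c]$, respectively.

Write $[z,c]=2v$ with $v\in A$.
By (\ref{eqn key}), we have $2v\in L(z)$ and $2(c-v)\in L(a)$.
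Since $c\notin T$, one of $v$ and $c-v$ lies outside $T$, and its normal closure in $G$ is $A$ by Lemma \ref{lemma top}(i).
As $L(z)$ and $L(a)$ are normal in $G$, one of them is $2A$.

\vspace{5pt}

\noindent
\textit{Case 2: $C=G$.}

\vspace{5pt}

Modulo $2A$, the commutator map is now bi-additive and symmetric.
By Lemma \ref{lemma top}, there are $a,y,z\in G$ such that $u=[a,y]$ and $v=[a,z]$ form a basis of $A$ modulo $2A$.
Since $[ya^i,za^j]\equiv [y,z]+ju+iv$, we can multiply $y$ and $z$ by powers of $a$ so as to have $[y,z]\equiv u+v$.
Then the elements $x_1=a$, $x_2=y$, $x_3=z$ and $x_4=ayz$ satisfy
\begin{gather*}
[x_1,x_2]\equiv [x_3,x_4]\equiv u,
\qquad
[x_1,x_3]\equiv [x_2,x_4]\equiv v,
\\
[x_1,x_4]\equiv [x_2,x_3]\equiv u+v.
\end{gather*}
In particular, every $x_i$ satisfies (a).
Any renumbering of the $x_i$ preserves these relations, up to a change of the basis $u,v$.

Suppose that no $x_i$ satisfies (b).
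Then $2A$ has order $2$ or $4$, so it has at most three maximal subgroups.
After renumbering, $L(x_1)$ and $L(x_2)$ therefore lie in the same maximal subgroup $U$ of $2A$.
Put $w=[x_1,x_2]$.
By (\ref{eqn key}) we have $2w\in U$, and for $j=3,4$,
\[
2A=\langle 2w,\,2[x_1,x_j]\rangle=U+L(x_j).
\]
Since $|U|\le 2$ and $L(x_j)\ne 2A$, it follows that $|U|=2$ and
\[
U\cap L(x_3)=U\cap L(x_4)=0.
\]
In particular $|2A|=4$, so $A\cong C_4\times C_4$ and $2w\ne 0$.

By the Jacobi identity, $[x_4,w]\in K_{x_1}(A)+K_{x_2}(A)\subseteq U$.
This element also lies in $L(x_4)$, so it is $0$.
Now $[x_3,x_4]\equiv w$ and $2A$ is central in $G$, so (\ref{eqn key}) gives
\[
2w=[x_3,x_4^2]+[x_4,w]=[x_3,x_4^2]\in U\cap L(x_3)=0,
\]
a contradiction.
\end{proof}

We now drop the standing assumption on $G$ and put the pieces together.

\begin{proof}[Proof of Theorem A]
There is nothing to prove if $G'=1$.
If $d(G')=1$, it suffices to prove the theorem for $G\times G$ and project onto a factor.
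So we may assume that $P=G'$ has $d(P)=2$.
By Lemma \ref{lemma abelian}, the derived subgroup of $G/P^{p^2}$ is abelian, of rank $2$ and exponent at most $p^2$.
Applied to this quotient, Propositions \ref{proposition odd} and \ref{proposition even} give an element $x\in G$ that satisfies the hypotheses of Lemma \ref{lemma lifting}.
Hence $G'=K_x(G)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $P$ be the closure of $G'$.
For an open normal subgroup $N$ of $G$, let $X_N$ be the set of all $x\in G$ with $P\subseteq K_x(G)N$.
This set is closed, and it is non-empty by Theorem A applied to $G/N$.
Since $X_{M\cap N}\subseteq X_M\cap X_N$, compactness gives an element $x$ lying in every $X_N$.
Then $P$ is contained in the closure of $K_x(G)$.
But $K_x(G)$ is a continuous image of $G$, hence closed, and so $P\subseteq K_x(G)\subseteq G'\subseteq P$.
\end{proof}

\end{document}
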